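\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\left\langle #1 \right\rangle}

\title{A short proof of the Virasoro conjecture for manifolds with
semisimple quantum cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In \cite[Theorem 0.2]{L2}, X. Liu proved the genus-2 Virasoro conjecture for
smooth projective varieties with semisimple quantum cohomology. He solved the
universal equations of \cite{Ge1} and \cite{BP} for the generating function
$F_2$, and then verified the $L_1$-constraint by a long calculation with
rotation coefficients. Here we give a proof which needs neither these equations
nor a formula for $F_2$. Its geometric content is a dimension count based on the
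Riemann--Roch theorem for curves, and it works equally well in every genus.

Let $F_g$ be the generating function of the genus-$g$ descendant Gromov--Witten
invariants of $M$, and let $Z=\exp\sum_g\hbar^{g-1}F_g$. The Virasoro conjecture
of Eguchi, Hori, Xiong and Katz \cite{EHX} says that $L_mZ=0$ for certain
differential operators $L_m$, $m\geq-1$, recalled in Section~\ref{sec:prelim}.
Its genus-$g$ part is the vanishing of the coefficient of $\hbar^{g-1}$ in
$Z^{-1}L_mZ$.

\begin{thm}\label{thm:Vir}
Let $M$ be a smooth projective variety with semisimple quantum cohomology. Then
$L_mZ=0$ for all $m\geq-1$. In particular, the genus-2 Virasoro conjecture holds
for $M$.
\end{thm}

The passage from genus 0 to higher genus is made by the following statement on
cohomological field theories (CohFTs).

\begin{thm}\label{thm:split}
Let $\Theta$ be a CohFT whose algebra is semisimple, with idempotents
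$e_1,\dots,e_N$. Suppose that all the classes $\Theta_{0,n}$ have degree $0$.
Then, for every $g$,
\[ \Theta_{g,n}(e_{i_1},\dots,e_{i_n})=0
   \qquad\text{unless } i_1=\dots=i_n . \]
\end{thm}

To prove it, we replace one marked point by many colliding points which carry
the same idempotent. If there are enough of them, the locus where they collide
can be moved into a part of the boundary on which $\Theta$ vanishes by
induction. To deduce Theorem~\ref{thm:Vir}, we apply the inverse of Givental's
$R$-matrix to the Gromov--Witten theory of $M$. The resulting theory satisfies
the hypothesis of Theorem~\ref{thm:split}, and the $L_0$-constraint then forces
its correlators to be those of $N$ points.

The statement of Theorem~\ref{thm:Vir} is known. Givental \cite{Gi1,Gi2}
conjectured a formula for $Z$ and showed, using Kontsevich's theorem \cite{Ko},
that it satisfies the Virasoro constraints. Y.-P. Lee proved the formula up to
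genus 2 by showing that it satisfies the universal equations in these genera and
invoking the uniqueness theorems of \cite{DZ} and \cite{L1} (see
\cite{Le,AL}, and also \cite{FSZ}). Teleman \cite{T} proved it in all genera by
classifying semisimple CohFTs. His classification, from which
Theorem~\ref{thm:split} can also be extracted, rests on Harer stability and the
Madsen--Weiss theorem \cite{MW}. A recent preprint \cite{LW} proposes a proof of
the Virasoro conjecture for all smooth projective varieties, by a much longer
argument in derived algebraic geometry.

We share Givental's formalism with Lee and Teleman. In particular,
Lemma~\ref{lem:R} and the conjugation argument of Section~\ref{sec:end} are
taken from \cite{Gi2} (see also \cite{D,CGT}). Lemma~\ref{lem:g0} is a variant
of the reconstruction argument of Kontsevich and Manin \cite{KM1}.
Lemma~\ref{lem:diag} is a crude form of the vanishing of the modified diagonals
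of Gross and Schoen \cite{GS}, and the use of symmetric powers for such purposes
is well known (cf. \cite{Vo,MY}). The contribution of this paper is the
application of that lemma to CohFTs. It takes the place of the explicit
equations and uniqueness theorems in genus 1 and 2, and of the topology of
mapping class groups in general. In the appendix we show that, for the genus-2
statement, even Kontsevich's theorem can be replaced by four numerical
identities.

\section{Cohomological field theories and Virasoro operators}\label{sec:prelim}

This section fixes notation and states the standard facts which we use.

Let $V$ be a finite dimensional vector space over a field $K\supset\mathbb C$,
with a nondegenerate symmetric form $\eta$ and a vector $\one$. Let
$\{\gamma_\alpha\}$ and $\{\gamma^\alpha\}$ be dual bases. A {\it CohFT} is a
system of $S_n$-equivariant linear maps
\[ \Theta_{g,n}:V^{\otimes n}\longrightarrow H^{\rm even}(\Mb_{g,n};K),
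   \qquad 2g-2+n>0, \]
with two properties. The {\it splitting axiom} says that the pull-back of
$\Theta_{g,n}$ by a gluing map is the product of the classes $\Theta$ of the
pieces, with $\sum_\alpha\gamma_\alpha\otimes\gamma^\alpha$ inserted at the
node. The {\it unit axiom} says that $\Theta_{0,3}(v,w,\one)=\eta(v,w)$, and
that inserting $\one$ at a new point amounts to pulling back by the forgetful
map. The formula $\eta(v\circ w,x)=\Theta_{0,3}(v,w,x)$ makes $V$ a commutative
algebra with identity $\one$. We call it {\it semisimple} if it has a basis
$e_1,\dots,e_N$ with $e_i\circ e_j=\delta_{ij}e_i$. This basis is orthogonal, so
the insertion at a node is $\sum_i\eta_i^{-1}e_i\otimes e_i$, where
$\eta_i=\eta(e_i,e_i)$.

The {\it correlators} and the {\it potential} of $\Theta$ are
\begin{gather*}
\br{\tau_{k_1}(v_1)\cdots\tau_{k_n}(v_n)}_g
 =\int_{\Mb_{g,n}}\Theta_{g,n}(v_1,\dots,v_n)\,
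   \psi_1^{k_1}\cdots\psi_n^{k_n},\\
\cA_\Theta=\exp\sum_{g,n}\frac{\hbar^{g-1}}{n!}\sum_{k_1,\dots,k_n}
 \br{\tau_{k_1}(t_{k_1})\cdots\tau_{k_n}(t_{k_n})}_g ,
\end{gather*}
where $t_k=\sum_\alpha t_k^\alpha\gamma_\alpha$. We set $\tau_{-1}=0$. By the
unit axiom, the correlators satisfy the usual string and dilaton equations.

Now let $M$ be a smooth projective variety of dimension $d$. As in \cite{L2}, we
take $H^{\rm odd}(M)=0$; this is automatic in the semisimple case \cite{HMT}.
Let $\eta$ be the intersection form, and choose a basis
$\gamma_\alpha\in H^{p_\alpha,\bullet}(M)$ with $\gamma_1=\one$. Define
operators $\mu$ and $\rho$ by $\mu\gamma_\alpha=(p_\alpha-d/2)\gamma_\alpha$ and
$\rho\gamma_\alpha=c_1(M)\cup\gamma_\alpha$. Then $\mu^*=-\mu$, where $*$
denotes the adjoint with respect to $\eta$. Let $\Lambda$ be the Novikov ring of
curve classes modulo torsion, let $s=\sum s^\alpha\gamma_\alpha$, and let $K$ be
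an algebraic closure of the fraction field of $\Lambda[[s]]$. The Gromov--Witten
classes of $M$, summed over any number of extra insertions of $s$, form a CohFT
$\Omega$ on $V=H^*(M;K)$ which is defined over $\Lambda[[s]]$. Its product is
the quantum product at $s$. Put
\[ E=c_1(M)+\sum_\alpha(1-p_\alpha)s^\alpha\gamma_\alpha,
   \qquad U(v)=E\circ v . \]

The quantum cohomology of $M$ is {\it semisimple} if $U$ has distinct
eigenvalues $u_1,\dots,u_N$ in $K$. Then the algebra $V$ is semisimple and
$E=\sum u_ie_i$. The converse also holds, since the $u_i$ are canonical
coordinates \cite{D}. In \cite{L2} the condition is imposed on the big phase
space. This makes no difference: by the constitutive relations of \cite{DW}, the
Euler multiplication there is $U$ evaluated at
$s=\sum_\alpha(\partial^2F_0/\partial t_0^1\partial t_0^\alpha)\gamma^\alpha$.

We next recall the quantization of \cite{Gi2}. On $V$-valued Laurent series
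\[ f=\sum_{k,\alpha}q_k^\alpha\gamma_\alpha z^k
    +\sum_{k,\alpha}p_{k,\alpha}\gamma^\alpha(-z)^{-k-1},
   \qquad q_k=t_k-\delta_{k,1}\one, \]
there is the symplectic form
$\omega(f_1,f_2)={\rm Res}_{z=0}\,\eta(f_1(-z),f_2(z))\,dz$. If $\ell$ is
infinitesimally symplectic, the operator $\widehat\ell$ is obtained from the
quadratic form $\frac12\omega(f,\ell f)$ by the rules
\[ qq'\mapsto qq'/\hbar,\qquad qp'\mapsto q\,\partial_{q'},\qquad
   pp'\mapsto\hbar\,\partial_q\partial_{q'} . \]
If $G(z)$ is a matrix power series in $z$ or in $z^{-1}$ with constant term $1$
and $G^*(-z)G(z)=1$, we call $G$ {\it symplectic} and put
$\widehat G=\exp(-\widehat{\log G})$. With this sign, $\widehat G$ acts by the
formulas of \cite[Propositions 5.3 and 7.3]{Gi2}. Let
\[ \ell_0=z\partial_z+\tfrac12+\mu+\rho/z,\qquad
   \ell_m=z^{-1}(z\ell_0)^{m+1}\quad(m\geq-1). \]
The {\it Virasoro operators} are
$L_m=\widehat{\ell_m}+\frac14\delta_{m,0}\,{\rm tr}(\frac14-\mu^2)$.

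We say that $\ell$ is a {\it symmetry} of a potential $\Phi$ if
$\Phi^{-1}\widehat\ell\,\Phi$ does not depend on the variables $t_k^\alpha$. The
following five facts are used. The first four have nothing to do with
semisimplicity.

\begin{itemize}
\item[(F1)] $[L_m,L_n]=(m-n)L_{m+n}$, and $L_{-1}Z=L_0Z=0$
\cite[Section 2]{Ge2}.

\item[(F2)] Quantization reverses commutators up to constants. So, for $G$ as in
(F3) or (F4), $\widehat G\,\widehat\ell\,\widehat G^{-1}$ differs from the
quantization of $G\ell G^{-1}$ by a constant. Thus $\ell$ is a symmetry of
$\Phi$ if and only if $G\ell G^{-1}$ is a symmetry of $\widehat G\Phi$
(\cite[Section 2]{Gi2}, \cite[Section 1.5]{CGT}).

\item[(F3)] The genus-0 two-point descendants at $s$ define a symplectic series
$S=1+O(z^{-1})$ over $\Lambda[[s]]$ such that
\[ \widehat S Z=e^{F_1(s)}\cA_\Omega,\qquad
   S\ell_0S^{-1}=z\partial_z+\tfrac12+\mu+U/z . \]
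The first identity is the comparison of descendants with ancestors
(\cite{KM2}, \cite[Theorem 5.1]{Gi2}, \cite[Appendix 2]{CG}). The second
combines the quantum differential equation $z\partial_ES=US$ with the
homogeneity $(z\partial_z+\partial_E)S=S\mu-\mu S+S\rho/z$.

\item[(F4)] For every CohFT $\Theta$ and every symplectic series $R=1+O(z)$
there is a CohFT $R.\Theta$, with the same form, unit and product, such that
$\cA_{R.\Theta}=\widehat R\cA_\Theta$. It is given by a finite sum over stable
graphs (\cite[Section 2]{PPZ}; see \cite{Sh} for the action on potentials).

\item[(F5)] If $M$ is a point, its generating function $Z_{\rm pt}(\hbar,t)$
satisfies $L_mZ_{\rm pt}=0$ for all $m\geq-1$. This is Kontsevich's theorem
\cite{Ko} in the form \cite[Theorem 3.1]{Gi2}.
\end{itemize}

\section{The small diagonal and the splitting theorem}\label{sec:split}

In this section Chow groups have rational coefficients. We use only their
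elementary properties (\cite[Chapter 1]{F}; for stacks see \cite{Kr}).

Fix $g\geq1$ and put $r=4g-1$. Let $Y$ be the $(r+1)$-st fibre power, over
$\mathcal M_{g,1}$, of the universal curve with its marked point removed. Thus
$Y$ parametrizes smooth pointed curves $(C,p)$ together with $r+1$ ordered
points of $C\setminus\{p\}$, which may coincide. Let $\Delta\subset Y$ be the
locus where they all coincide. It is irreducible of codimension $r$.

\begin{lem}\label{lem:diag}
$[\Delta]=0$ in $A^r(Y)$.
\end{lem}
{\bf Proof}:
Let $\sigma:Y\to Y'$ be the finite flat map to the relative symmetric power,
which parametrizes effective divisors of degree $r+1$ not containing $p$. Let
$J$ be the universal Picard variety of degree $r+1$ over $\mathcal M_{g,1}$, and
trivialize its line bundles at $p$. The fibre of $Y'\to J$ over $L$ consists of
the sections of $L$ with value $1$ at $p$. Since $\deg L\geq2g$, Riemann--Roch
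shows that $h^0(L)$ is constant and that $p$ is not a base point. So $Y'\to J$
is an affine bundle, and $A^r(J)\to A^r(Y')$ is surjective. But
$\dim J=4g-2<r$. Hence $A^r(Y')=0$. Finally,
$\sigma^{-1}(\sigma(\Delta))=\Delta$ as sets, so $\sigma^*[\sigma(\Delta)]$ is a
positive multiple of $[\Delta]$.
$\Box$

\medskip
For a set $I$ of at least two markings, let $\delta_I$ be the boundary divisor
of genus-$g$ curves having a genus-0 side which carries exactly the markings in
$I$. For $k\neq1$ put
\[ D_k=\sum_{I\ni1,k}\delta_I . \]
This is the pull-back of $\delta_{\{1,k\}}$ from $\Mb_{g,\{1,k\}}$. In
particular, it is compatible with forgetting markings other than $1$ and $k$.

\begin{cor}\label{cor:rel}
Let $n\geq2$ and $P=\{1,n+1,\dots,n+r\}$. On $\Mb_{g,n+r}$, the class
$D_{n+1}\cdots D_{n+r}$ is a sum of push-forwards by the gluing maps of the
following boundary divisors:
\begin{itemize}
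\item[(a)] the divisor of curves with a nonseparating node;
\item[(b)] the divisors of curves with a separating node, both sides of which
have positive genus;
\item[(c)] the divisors $\delta_I$ with $2\in I$ and $I\cap P\neq\emptyset$.
\end{itemize}
\end{cor}
{\bf Proof}:
Let $W$ be the complement of these divisors. A curve in $W$ is a smooth curve
$C$ of genus $g$ with rational tails attached. Contract the tails, and let
$p\in C$ be the image of the marking $2$. Since the divisors (c) have been
removed, the markings in $P$ land in $C\setminus\{p\}$. This defines a morphism
$\phi:W\to Y$. The restriction of $D_k$ to $W$ is the pull-back of the diagonal
on which the points labelled $1$ and $k$ agree. For $k=n+1,\dots,n+r$ these
diagonals meet transversally in $\Delta$. Therefore $D_{n+1}\cdots D_{n+r}$
restricts to $\phi^*[\Delta]=0$ on $W$. The corollary follows from the excision
sequence, since each gluing map is finite and surjective onto its divisor.
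$\Box$

\begin{lem}\label{lem:push}
Let $\Theta$ be a CohFT whose genus-0 classes have degree $0$. Let $k\geq2$, and
let $\pi:\Mb_{g,k}\to\Mb_{g,k-1}$ forget the last point. Then
\[ \pi_*\big(D_k\cdot\Theta_{g,k}(v_1,\dots,v_k)\big)
   =\Theta_{g,k-1}(v_1\circ v_k,v_2,\dots,v_{k-1}). \]
\end{lem}
{\bf Proof}:
The divisor $\delta_{\{1,k\}}$ is a section of $\pi$, and by the splitting axiom
it contributes the right hand side. Any other component of $D_k$ has the form
$\delta_I=\Mb_{g,k-|I|+1}\times\Mb_{0,|I|+1}$ with $|I|\geq3$. By hypothesis,
the restriction of $\Theta_{g,k}$ to it is pulled back from the first factor.
The map $\pi$ forgets a point of the second factor and has one-dimensional
fibres on $\delta_I$. So this component contributes $0$.
$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:split}}:
We use induction on $g$. In genus 0, restriction to a maximally degenerate curve
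gives $\Theta_{0,n}(v_1,\dots,v_n)=\eta(v_1\circ\dots\circ v_n,\one)$, and the
claim follows.

Let $g\geq1$. By symmetry we may assume $i_1\neq i_2$. Consider
\[ \xi=\Theta_{g,n+r}(e_{i_1},\dots,e_{i_n},
        \underbrace{e_{i_1},\dots,e_{i_1}}_{r}). \]
Pull $\xi$ back by one of the gluing maps in Corollary~\ref{cor:rel}. In each
term of the splitting axiom, the two branches of the node carry the same
idempotent, so some factor contains two different idempotents. In cases (a) and
(b) all factors have genus less than $g$. In case (c) the genus-0 factor
contains both $e_{i_1}$ and $e_{i_2}$. In every case the pull-back vanishes by
induction. Corollary~\ref{cor:rel} and the projection formula now give
\[ D_{n+1}\cdots D_{n+r}\cdot\xi=0 . \]
Forget the last $r$ points one at a time. By Lemma~\ref{lem:push} and
$e_{i_1}\circ e_{i_1}=e_{i_1}$, the left hand side pushes forward to
$\Theta_{g,n}(e_{i_1},\dots,e_{i_n})$.
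$\Box$

\section{The Virasoro conjecture in the semisimple case}\label{sec:Vir}

From now on the quantum cohomology of $M$ is semisimple.

\subsection{Removing the grading operator}

\begin{lem}\label{lem:R}
There is a symplectic series $R=1+R_1z+R_2z^2+\cdots$ over $K$ with
\[ R^{-1}(z\partial_z+\mu+U/z)R=z\partial_z+U/z . \]
\end{lem}
{\bf Proof}:
The equation reads $zR'+\mu R+[U,R]/z=0$, that is,
\[ [U,R_{k+1}]+(k+\mu)R_k=0\qquad(k\geq0). \]
In the orthogonal basis $e_1,\dots,e_N$, the matrix $U$ is diagonal and the
skew-adjoint matrix $\mu$ has zero diagonal. The equations become
\[ (u_j-u_i)(R_{k+1})_{ij}=((k+\mu)R_k)_{ij}\quad(i\neq j),\qquad
   k(R_k)_{ii}=-\sum_{j\neq i}\mu_{ij}(R_k)_{ji}. \]
The second one is trivial for $k=0$. Used alternately, they give a unique
solution with $R_0=1$. Since $\mu^*=-\mu$ and $U^*=U$, the series
$X=R^*(-z)R(z)$ satisfies $zX'+[U,X]/z=0$. This is the same equation with
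$\mu=0$, so $X=1$ by uniqueness.
$\Box$

\medskip
Define $\Theta=R^{-1}.\Omega$. For the rest of this section, brackets denote the
correlators of $\Theta$. By (F1)--(F4) and Lemma~\ref{lem:R}, the operator
$z\partial_z+\frac12+U/z$ is a symmetry of $\cA_\Theta$. Its quantization is
\[ \sum_{k,\alpha}\Big((k+\tfrac12)q_k^\alpha+(Uq_{k+1})^\alpha\Big)
   \frac{\partial}{\partial t_k^\alpha}+\frac{\eta(Ut_0,t_0)}{2\hbar}. \]
The shift $q_1=t_1-\one$ produces the insertions
$-\frac32\tau_1(\one)-\tau_0(E)$, and the dilaton equation replaces
$\tau_1(\one)$ by the factor $2g-2+n$. So for $n\geq1$ and $2g-2+n>0$ we obtain
\begin{multline}\label{eqn:hom}
\Big(3g-3+n-\sum_ak_a\Big)\br{\tau_{k_1}(v_1)\cdots\tau_{k_n}(v_n)}_g\\
=\sum_a\br{\tau_{k_1}(v_1)\cdots\tau_{k_a-1}(E\circ v_a)\cdots
  \tau_{k_n}(v_n)}_g\\
 -\br{\tau_0(E)\,\tau_{k_1}(v_1)\cdots\tau_{k_n}(v_n)}_g .
\end{multline}
We will compute all correlators of $\Theta$ from this equation and
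Theorem~\ref{thm:split}.

\subsection{Computing the correlators}

\begin{lem}\label{lem:g0}
All the classes $\Theta_{0,n}$ have degree $0$.
\end{lem}
{\bf Proof}:
Let $c_n=\int_{\Mb_{0,n}}\Theta_{0,n}$, a symmetric $n$-linear form on $V$. The
lemma is clear for $n=3$. Let $n\geq4$ and assume it for fewer points, so that
$c_4,\dots,c_{n-1}$ vanish. The part of $\Theta_{0,n}$ of positive degree
restricts to zero on every boundary divisor. These divisors generate the ring
$H^*(\Mb_{0,n})$ \cite{Ke}, so by Poincar\'e duality that part lies in the top
degree. It remains to prove that $c_n=0$.

Equation (\ref{eqn:hom}), with $g=0$ and $n-1$ primary insertions, gives
\[ c_n(E,\dots)=-(n-4)\,c_{n-1}(\dots)=0 . \]
Now integrate $\Theta_{0,n+1}(E,e_i,e_j,v,\dots)$ over the two sides of the WDVV
relation $(12|34)=(13|24)$ on $\Mb_{0,n+1}$. Only the divisors
$\Mb_{0,3}\times\Mb_{0,n}$ contribute, and we get
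\begin{multline*}
 u_i\,c_n(e_i,e_j,v,\dots)+c_n(E,e_i,e_j\circ v,\dots)\\
 =u_j\,c_n(e_i,e_j,v,\dots)+c_n(E,e_j,e_i\circ v,\dots).
\end{multline*}
The terms containing $E$ vanish, so $c_n(e_i,e_j,\dots)=0$ for $i\neq j$. It
follows that $c_n(e_i,e_i,\dots)=c_n(e_i,\one,\dots)$, which is $0$ by the unit
axiom.
$\Box$

\begin{cor}\label{cor:pts}
Write $t_k=\sum_it_k^ie_i$. Up to a factor independent of $t$,
\[ \cA_\Theta=\prod_{i=1}^NZ_{\rm pt}(\hbar/\eta_i,\,t^i). \]
\end{cor}
{\bf Proof}:
By Lemma~\ref{lem:g0} and Theorem~\ref{thm:split}, every correlator containing
two different idempotents vanishes. Take $v_1=\dots=v_n=e_i$ in
(\ref{eqn:hom}). Since $E-u_i\one$ is a combination of the $e_j$ with $j\neq i$,
we may replace $\tau_0(E)$ by $u_i\tau_0(\one)$. The right hand side then
vanishes by the string equation. Hence
$\br{\tau_{k_1}(e_i)\cdots\tau_{k_n}(e_i)}_g=0$ unless $\sum k_a=3g-3+n$.

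In the remaining case only the degree-0 part of $\Theta_{g,n}(e_i,\dots,e_i)$
contributes. It can be evaluated on a maximally degenerate curve. Each of the
$2g-2+n$ components gives a factor $\eta_i$, and each of the $3g-3+n$ nodes
gives a factor $\eta_i^{-1}$. So in all cases
\[ \br{\tau_{k_1}(e_i)\cdots\tau_{k_n}(e_i)}_g
   =\eta_i^{1-g}\int_{\Mb_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}, \]
which is the assertion.
$\Box$

\subsection{Proof of Theorem~\ref{thm:Vir}}\label{sec:end}

Let $\lambda_0=z\partial_z+\frac12$ and $\lambda_k=z^{-1}(z\lambda_0)^{k+1}$.
These are the operators $\ell_k$ of a point. Since $S$ and $R$ commute with $z$,
(F3) and Lemma~\ref{lem:R} give
\[ R^{-1}(S\ell_mS^{-1})R=z^{-1}(z\lambda_0+U)^{m+1}. \]
On the $e_i$-component this operator equals
\[ \sum_{k=-1}^m\binom{m+1}{k+1}u_i^{m-k}\lambda_k . \]
Quantization on the line $Ke_i$ is quantization for a point with $\hbar$
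replaced by $\hbar/\eta_i$. So Corollary~\ref{cor:pts} and (F5) show that
$R^{-1}(S\ell_mS^{-1})R$ is a symmetry of $\cA_\Theta$.

By (F2) and (F4), $S\ell_mS^{-1}$ is then a symmetry of $\cA_\Omega$. Both are
defined over $\Lambda[[s]]$, so (F2) and (F3) apply and show that $\ell_m$ is a
symmetry of $Z$. Thus $L_mZ=C_mZ$ with $C_m$ independent of $t$. By (F1) we have
$C_0=0$ and
\[ mC_mZ=mL_mZ=[L_m,L_0]Z=0 . \]
Hence $C_m=0$ for all $m\geq-1$.
$\Box$

\medskip
\noindent{\bf Remark}: Since $\cA_\Omega=\widehat R\cA_\Theta$,
Corollary~\ref{cor:pts} is Givental's formula for the ancestor potential of $M$.
We have not reproved Teleman's classification, which determines the classes
$\Omega_{g,n}$ themselves and also covers theories without an Euler field. The
Virasoro conjecture does not require it.

\appendix
\section{Appendix: The case of a point up to genus 2}

Fact (F5) was used only in Section~\ref{sec:end}. The operator $\widehat S$ acts
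by a substitution and a genus-0 factor, and $\widehat R$ acts by a sum over
graphs, in which a graph of genus $g$ has vertices of genus at most $g$. So the
argument of that section can be truncated at any genus, and the genus-2 Virasoro
conjecture for $M$ needs (F5) only in genus at most 2. We check this part
directly.

Let $\Psi_{g,m}$ be the coefficient of $\hbar^{g-1}$ in
$Z_{\rm pt}^{-1}L_mZ_{\rm pt}$. Let $\mathcal L_{-1}$ and $\mathcal L_0$ be the
vector field parts of $L_{-1}$ and $L_0$. By (F1) we have
$\Psi_{g,-1}=\Psi_{g,0}=0$ and, for $m\geq1$,
\[ \mathcal L_{-1}\Psi_{g,m}=-(m+1)\Psi_{g,m-1},\qquad
   \mathcal L_0\Psi_{g,m}=-m\Psi_{g,m}. \]
Up to linear vector fields, $\mathcal L_{-1}=-\partial/\partial t_0$ and
$\mathcal L_0=-\frac32\partial/\partial t_1$. By induction on $m$ and on the
degree in $t$, it is therefore enough to consider the coefficients of
$t_{k_1}\cdots t_{k_n}$ in $\Psi_{g,m}$ with $m\geq1$ and all $k_a\geq2$. For
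dimension reasons such a coefficient vanishes unless $m+\sum(k_a-1)=3g-3$. This
leaves nothing in genus 0 and 1, and four equations in genus 2:
\begin{align*}
945\br{\tau_4}_2&=15\br{\tau_0\tau_2}_1
   +\tfrac92\big(\br{\tau_1^2}_1+\br{\tau_1}_1^2\big),\\
105\br{\tau_2\tau_3}_2&=315\br{\tau_4}_2
   +3\big(\br{\tau_0\tau_1\tau_2}_1+\br{\tau_0\tau_2}_1\br{\tau_1}_1\big),\\
15\br{\tau_2\tau_3}_2&=63\br{\tau_4}_2+\tfrac12\br{\tau_0^2\tau_3}_1,\\
15\br{\tau_2^3}_2&=70\br{\tau_2\tau_3}_2+\tfrac12\br{\tau_0^2\tau_2^2}_1
   +\br{\tau_0\tau_2}_1^2 .
\end{align*}
Here the brackets are the correlators of a point. From
$\br{\tau_1}_1=\frac1{24}$, the string and dilaton equations give
\[ \br{\tau_0\tau_2}_1=\br{\tau_1^2}_1=\br{\tau_0^2\tau_3}_1=\tfrac1{24},\qquad
   \br{\tau_0\tau_1\tau_2}_1=\tfrac1{12},\qquad
   \br{\tau_0^2\tau_2^2}_1=\tfrac16 . \]
Mumford's intersection numbers on $\Mb_2$ give (see \cite{W})
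\[ \br{\tau_4}_2=\tfrac1{1152},\qquad
   \br{\tau_2\tau_3}_2=\tfrac{29}{5760},\qquad
   \br{\tau_2^3}_2=\tfrac7{240}. \]
After multiplication by $1152$, both sides of the four equations equal $945$,
$609$, $87$ and $504$ respectively.

\end{document}
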